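\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\hol}{hol}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\gate}{\mathfrak{g}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\mc}{\mathrel{\#_\mu}}

\title[Trace event structures and factor systems]{Trace Event Structures and Factor Systems: Equivalence and Applications to 1-Safe Petri Nets}
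\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozoy and Thiagarajan (1991) conjectured that every event structure of finite degree has a finite nice labeling. Thiagarajan (1996) conjectured that every regular event structure is the unfolding of a finite 1-safe Petri net. Both statements are false. We determine exactly which event structures come from finite trace alphabets, and which come from finite nets.

Call the set of future events concurrent with a given piece of computation its commutant. We prove that an event structure has a labeling over a finite trace alphabet if and only if its degree is finite and boundedly many commutants meet at each configuration. In geometric terms, a uniformly locally finite CAT(0) cube complex has a factor system if and only if it is a convex subcomplex of the universal cover of a compact Salvetti complex. In particular, every such complex embeds isometrically in a finite product of trees.

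Next we prove that an event structure of finite degree is the unfolding of a finite 1-safe net if and only if it has a finite-state presentation in which commutants are transported in finitely many ways. When futures have no symmetries, this says that Thiagarajan's conjecture becomes true once finiteness is required of pairs of futures rather than of single futures. Finally, we show that trace-regularity is undecidable for strongly regular event structures, and that Thiagarajan's conjecture fails for confusion-free ones.
\end{abstract}

\maketitle

\section{Introduction}

A tree is the unfolding of a finite automaton exactly when it is locally finite and has finitely many subtrees up to isomorphism. This description mentions neither an alphabet nor an automaton. In concurrency theory, finite automata are replaced by finite 1-safe Petri nets, words by Mazurkiewicz traces, and trees by event structures~\cite{NPW}. It is then a basic problem to recognize, from causality and conflict alone, the event structures that come from a finite trace alphabet and those that come from a finite net.

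The answers suggested by the case of trees are finite degree~\cite{RT} and regularity~\cite{Thi}. Chepoi~\cite{Ch12} and Chalopin and Chepoi~\cite{CC1} refuted them, using the correspondence between event structures and CAT(0) cube complexes. Chalopin and Chepoi~\cite{CC2} then identified the unfoldings of finite nets with the principal filters of universal covers of finite special cube complexes. Specialness is equivalent to the existence of a trace labeling of the finite complex, so this result does not say when a suitable labeling exists.

In this paper we give such criteria. They concern one object: the set of events that remain concurrent with everything executed between two configurations. A trace labeling exists exactly when there are boundedly many of these sets at each configuration (Theorem~\ref{thm:trace}). A finite net exists exactly when, in some finite-state presentation, they are carried from one configuration to the other in finitely many ways (Theorem~\ref{thm:net}). The first result is also a theorem about arbitrary CAT(0) cube complexes (Theorem~\ref{thm:cube}). The factor systems of Behrstock, Hagen, and Sisto~\cite{BHS} were introduced to abstract the geometry of right-angled Artin groups. We show that every complex with a factor system actually lies, as a convex subcomplex, in the cube complex of such a group.

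\section{The Two Conjectures and Their Exact Forms}

This section describes the problems, the earlier work, and our results informally. Definitions are in Section~\ref{sec:prelim}.

\subsection{The Labeling Problem}

While comparing event structures with trace monoids, Rozoy and Thiagarajan~\cite{RT} were led to the following statement.

\begin{conjecture}\label{conj:nice}
An event structure of finite degree has a nice labeling over a finite alphabet.
\end{conjecture}

This is false in general~\cite{Ch12}. It holds for two-dimensional domains~\cite{ChHa} and, by an argument of Haglund~\cite{Hag}, for hyperbolic domains. The connection with traces needs more than a nice labeling: the labels of two adjacent events must also decide whether they are concurrent. So the underlying problem is the following.

\begin{question}\label{q:trace}
Which event structures have a trace labeling over a finite alphabet?
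\end{question}

We answer Question~\ref{q:trace} for all event structures, with no assumption of regularity.

The answer has a geometric form. Convex subcomplexes of universal covers of compact Salvetti complexes have factor systems~\cite{BHS}, and so do the complexes in several further families of cubulated groups~\cite{HS}. We prove that the first family already contains every example. As far as we know, it was not known even that a factor system forces an isometric embedding in a finite product of trees. Bounded degree alone does not~\cite{ChHa}.

\subsection{The Regularity Problem}

An event structure is regular if it has finite degree and finitely many futures up to isomorphism. Thiagarajan~\cite{Thi} proposed:

\begin{conjecture}\label{conj:reg}
Every regular event structure is the unfolding of a finite 1-safe Petri net.
\end{conjecture}

This holds for conflict-free event structures~\cite{NT}, for context-free domains~\cite{BDR}, and for principal filters of hyperbolic universal covers of finite nonpositively curved cube complexes~\cite{CC1}. The last result rests on Agol's theorem~\cite{Agol}. Morin~\cite{Mo} showed that it suffices to find a nice labeling with finitely many labeled futures. After disproving the conjecture in~\cite{CC1}, Chalopin and Chepoi asked \cite[Question~2.2]{CC2}:

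\begin{question}\label{q:net}
Which regular event structures are unfoldings of finite 1-safe nets?
\end{question}

Theorem~\ref{thm:net} answers this question. Regularity supplies finitely many models for the futures. What it misses is that an event concurrent with a long computation is seen in two models, one before the computation and one after. The resulting partial maps between models must be finite in number too. When futures have no nontrivial automorphisms, this condition involves no choices (Corollary~\ref{cor:rigid}). In general the theorem quantifies over the identifications of futures with models, and we do not claim that this quantifier can be removed.

We also settle two problems raised in~\cite{CC1} and recalled at the end of~\cite{CC2}. Trace-regularity is undecidable for strongly regular event structures (Theorem~\ref{thm:undec}), and Conjecture~\ref{conj:reg} fails for confusion-free event structures (Theorem~\ref{thm:cf}).

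\subsection{Sources of the Method}

Our proof builds a bounded time-stamping of events. The use of primary and secondary information comes from Zielonka's theorem~\cite{Zi} and the gossip automaton of Mukund and Sohoni~\cite{MS}. There the trace alphabet is given, and it is what keeps concurrent events from taking the same stamp. Here the alphabet is what we are looking for. Two concurrent events must choose different stamps without seeing each other, and the supply of stamps must not grow with time. We achieve this with independent partitions of the set of stamps~\cite{KS}, in the spirit of the color reduction of Cole and Vishkin~\cite{CV} and Linial~\cite{Lin}.

Commutants are directed versions of the orthogonal complements studied by Hagen and Susse~\cite{HS}. The finiteness condition of Theorem~\ref{thm:net} is analogous to the finite stature of Huang and Wise~\cite{HuWi}, although no group acts here and we use no separability result.

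\section{Event Structures, Traces, and Cube Complexes}\label{sec:prelim}

\subsection{Event Structures}

An \emph{event structure} $\cE$ is a set $E$ of events with a partial order $\le$ and a symmetric irreflexive \emph{conflict} relation $\#$. Each set $\dn e=\{f: f\le e\}$ is finite, and $e\mathrel{\#}e'\le e''$ implies $e\mathrel{\#}e''$. We put $p(e)=\dn e\setminus\{e\}$, and write $f\lessdot e$ when $f$ is maximal in $p(e)$. Two events are \emph{concurrent}, written $e\parallel e'$, if they are neither comparable nor in conflict.

A \emph{configuration} is a finite, downward closed, conflict-free set of events. The letters $a,b,c,d$ denote configurations. An event $e\notin c$ is \emph{enabled} at $c$ if $c+e:=c\cup\{e\}$ is a configuration. The \emph{degree} of $\cE$ is the supremum over $c$ of the number of events enabled at $c$. Two events in conflict that are enabled at a common configuration are in \emph{minimal conflict}, written $e\mc e'$.

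The \emph{future} $\Fut(c)$ consists of the events outside $c$ that are in conflict with no event of $c$. It is an event structure under the induced relations. We call $\cE$ \emph{regular} if it has finite degree and finitely many futures up to isomorphism.

We use three elementary facts freely.
\begin{itemize}
\item If $e\mathrel{\#}e'$, then $f\mc f'$ for some $f\le e$ and $f'\le e'$.
\item If $g\in\Fut(c)$, then each event of $c$ is below $g$ or concurrent with $g$.
\item A configuration is determined by its maximal events, and their number is at most the degree.
\end{itemize}

\subsection{Trace Labelings and Nets}

A \emph{trace alphabet} is a finite set $\Sigma$ with a symmetric irreflexive \emph{independence relation} $I$. A map $\lambda\colon E\to\Sigma$ is a \emph{trace labeling} if:
\begin{enumerate}[(LES1)]
\item $e\mc e'$ implies $\lambda(e)\neq\lambda(e')$;
\item $e\lessdot e'$ or $e\mc e'$ implies $(\lambda(e),\lambda(e'))\notin I$;
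\item $e\parallel e'$ implies $(\lambda(e),\lambda(e'))\in I$.
\end{enumerate}
A labeling is \emph{nice} if the events enabled at any one configuration have distinct labels. Trace labelings are nice. Under a nice labeling, a word spells at most one sequence of events executable from a given configuration. Hence there is at most one label-preserving isomorphism between two futures.

A labeling is \emph{regular} if there are finitely many futures up to label-preserving isomorphism, and $\cE$ is \emph{trace-regular} if it has a regular trace labeling. Petri nets enter only through the following result.

\begin{theorem}[Thiagarajan~\cite{Thi}]\label{thm:thi}
An event structure is isomorphic to the unfolding of a finite 1-safe Petri net if and only if it is trace-regular.
\end{theorem}

\subsection{CAT(0) Cube Complexes}

The configurations of $\cE$, with a directed edge from $c$ to each $c+e$, form the \emph{domain} of $\cE$. The domain is the 1-skeleton of a CAT(0) cube complex, and every CAT(0) cube complex with a base vertex arises in this way~\cite{BC,Ch00,Ro}. Events correspond to hyperplanes, and concurrency to crossing. The hyperplanes separating two configurations form their symmetric difference. Two edges at a vertex span a square if and only if their events are concurrent.

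Let $Y$ be a finite nonpositively curved cube complex whose edges are directed so that opposite sides of squares agree. The vertices reachable by directed paths from a given vertex of the universal cover form a \emph{principal filter}. It is the domain of a regular event structure~\cite{CC1}, and the event structures obtained in this way are called \emph{strongly regular}.

For a convex subcomplex $F$ of a CAT(0) cube complex $X$, let $\gate_F$ be the gate map onto $F$. It does not increase distances. If $F'$ is convex, then $\gate_F(F')$ is convex, and it is crossed exactly by the hyperplanes that cross both $F$ and $F'$ \cite[Section~2]{BHS}. The two sides of the carrier of a hyperplane are called \emph{combinatorial hyperplanes}. Two convex subcomplexes are \emph{parallel} if the same hyperplanes cross them.

\begin{definition}[\cite{BHS}]
A \emph{factor system} in $X$ is a family $\fF$ of nonempty convex subcomplexes such that:
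\begin{enumerate}
\item $X\in\fF$;
\item the number of members of $\fF$ containing a vertex is uniformly bounded;
\item every convex subcomplex with more than one vertex that is parallel to a combinatorial hyperplane belongs to $\fF$;
\item for some $\xi\ge1$ and all $F,F'\in\fF$, the subcomplex $\gate_F(F')$ belongs to $\fF$ or has diameter less than $\xi$.
\end{enumerate}
\end{definition}

The \emph{Salvetti complex} of a trace alphabet $(\Sigma,I)$ has one vertex, one directed loop for each letter, and one torus for each set of pairwise independent letters. It is compact, and its fundamental group is the right-angled Artin group of the graph $(\Sigma,I)$.

\section{Trace Labelings and Factor Systems}\label{sec:trace}

\subsection{The Results}

For configurations $c\subseteq d$, define the \emph{commutant}
\[
\Com(c,d)=\{g\in\Fut(c): g\parallel f\text{ for all }f\in d\setminus c\}.
\]
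The same set is obtained if $\Fut(c)$ is replaced by $\Fut(d)$. If $g\in\Com(c,d)$, then $\dn g\setminus c=\dn g\setminus d$, and this set is contained in $\Com(c,d)$.

\begin{definition}
An event structure has \emph{bounded commutants} if there is $N$ such that, for every configuration $c$, each of the families
\[
\{\Com(c,d): d\supseteq c\}\qquad\text{and}\qquad\{\Com(b,c): b\subseteq c\}
\]
consists of at most $N$ distinct sets.
\end{definition}

\begin{theorem}\label{thm:trace}
An event structure has a trace labeling over a finite trace alphabet if and only if it has finite degree and bounded commutants.
\end{theorem}

The size of the alphabet that we construct depends only on $N$ and the degree.

\begin{theorem}\label{thm:cube}
For a CAT(0) cube complex $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to a convex subcomplex of the universal cover of a compact Salvetti complex;
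\item $X$ is uniformly locally finite and has a factor system;
\item for some base vertex, or equivalently for every base vertex, the event structure of $X$ has finite degree and bounded commutants.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:trees}
The 1-skeleton of a uniformly locally finite CAT(0) cube complex with a factor system embeds isometrically in a finite product of trees. A group acting geometrically on such a complex embeds quasi-isometrically, as a metric space, in a finitely generated right-angled Artin group.
\end{corollary}

\subsection{Commutants in Labeled Event Structures}

We begin with the easy half of Theorem~\ref{thm:trace}.

\begin{lemma}\label{lem:labels}
Let $\lambda$ be a trace labeling, let $c\subseteq d$, and put $B=\lambda(d\setminus c)$. Let $a$ be either $c$ or $d$. Then $\Com(c,d)$ is the set of events $g\in\Fut(a)$ such that every label on $\dn g\setminus a$ is independent of every letter of $B$.
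\end{lemma}

\begin{proof}
Events of $\Com(c,d)$ have this property by (LES3). Conversely, let $g\in\Fut(a)$ have the property, and let $f\in d\setminus c$.

Suppose that $a=c$. The sets $\dn g\setminus c$ and $d\setminus c$ are disjoint, because $I$ is irreflexive. So $g$ and $f$ are incomparable. If they were in conflict, we would have $g'\mc f'$ with $g'\le g$ and $f'\le f$. Here $g'\notin c$ because $d$ is conflict-free, and $f'\notin c$ because $g\in\Fut(c)$. This contradicts (LES2).

Suppose that $a=d$. We only have to exclude $f<g$. A chain of immediate successors from $f$ to $g$ leaves $d$ at some step $f'\lessdot g'$. Then $f'\in d\setminus c$ and $g'\in\dn g\setminus d$, which again contradicts (LES2).
\end{proof}

Thus an event structure with a trace labeling over $\Sigma$ has bounded commutants, with $N=2^{|\Sigma|}$. Its degree is at most $|\Sigma|$.

\subsection{Views}\label{ssec:views}

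In this subsection and the next two, $\cE$ has degree at most $\Delta$ and commutants bounded by $N$. Put $M=N+1$ and $L=\Delta M^2$.

A \emph{view} of a configuration $c$ is either $c$ itself or the part of $c$ on which some future event depends. So the set of views is
\[
\cV(c)=\{c\}\cup\{c\cap\dn g: g\in\Fut(c)\}.
\]
Put $\cV^1(c)=\cV(c)$, and let $\cV^{j+1}(c)$ be the union of the sets $\cV(b)$ for $b\in\cV^j(c)$. These sets increase with $j$. Let $S(c)$ be the set of events that are maximal in some member of $\cV^2(c)$.

\begin{lemma}\label{lem:views}
The following hold.
\begin{enumerate}
\item If $g\in\Fut(c)$ and $b\subseteq c$, then $g\in\Com(b,c)$ if and only if $c\cap\dn g\subseteq b$.
\item $|\cV(c)|\le M$ and $|S(c)|\le L$.
\item If $a\subseteq c$ and $b\in\cV^j(c)$, then $a\cap b\in\cV^j(a)$. Consequently $S(c)\cap a\subseteq S(a)$.
\item If $e\parallel e'$ and $b=\dn e\cap\dn e'$, then $b\in\cV(p(e))$ and $\dn e'\setminus b\subseteq\Com(b,\dn e)$.
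\end{enumerate}
\end{lemma}

\begin{proof}
(1) The events of $c$ concurrent with $g$ are exactly those outside $\dn g$.

(2) Let $b=c\cap\dn g$ and $b'=c\cap\dn g'$ be views with $\Com(b,c)=\Com(b',c)$. By (1), $g$ belongs to this set, and hence $b\subseteq b'$. By symmetry $b=b'$. So there are at most $N$ views other than $c$. Therefore $\cV^2(c)$ has at most $M^2$ members, each with at most $\Delta$ maximal events.

(3) For $j=1$, note that $\Fut(c)\subseteq\Fut(a)$ and $a\cap(c\cap\dn g)=a\cap\dn g$. For $j>1$, let $b\in\cV(b_0)$ with $b_0\in\cV^{j-1}(c)$. By induction $a\cap b_0\in\cV^{j-1}(a)$. The case $j=1$, applied to $a\cap b_0\subseteq b_0$, gives $a\cap b\in\cV(a\cap b_0)$. Finally, a maximal event of $b$ that lies in $a$ is maximal in $a\cap b$.

(4) We have $e'\in\Fut(p(e))$ and $b=p(e)\cap\dn e'$. An event of $\dn e\setminus b$ and an event of $\dn e'\setminus b$ are incomparable, since otherwise the smaller one would lie in $b$. They are not in conflict, since $e$ and $e'$ are not.
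\end{proof}

\subsection{Coloring the Events}\label{ssec:color}

We write $[K]=\{1,\dots,K\}$. A \emph{key} is a subset of $[K]$ with at most $\Delta$ elements.

\begin{lemma}\label{lem:hash}
There are an integer $K$ and functions $\eta_\kappa\colon[K]\to[N]$, one for each key $\kappa$, with the following property. For any distinct keys $\kappa_1,\dots,\kappa_m$ with $m\le M$, and any $n_1,\dots,n_m\in[N]$, more than $L$ elements $\gamma\in[K]$ satisfy $\eta_{\kappa_i}(\gamma)=n_i$ for all $i$.
\end{lemma}

\begin{proof}
Take $K=(L+1)t$ and divide $[K]$ into $L+1$ blocks of size $t$. Choose all values $\eta_\kappa(\gamma)$ independently and uniformly at random. Given the keys, the values $n_i$, and a block, the probability that the block contains no solution is at most $(1-N^{-M})^t$. There are at most $(K+1)^\Delta$ keys, so the number of choices of keys, values, and block is bounded by a polynomial in $t$. For large $t$, with positive probability every block contains a solution of every system.
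\end{proof}

For each configuration $c$, number the distinct sets $\Com(c,d)$, $d\supseteq c$, by distinct elements of $[N]$. Let $n(c,d)$ be the number of $\Com(c,d)$. Given a coloring $\chi$ of events by $[K]$, let $\kappa(b)$ be the set of colors of the maximal events of $b$. We call it the key of $b$.

\begin{proposition}\label{prop:color}
There is a coloring $\chi\colon E\to[K]$ in which $\chi(e)$ is, for every event $e$, the least color satisfying:
\begin{enumerate}[(a)]
\item $\chi(e)\notin\chi(S(p(e)))$;
\item $\eta_{\kappa(b)}(\chi(e))=n(b,\dn e)$ for every $b\in\cV(p(e))$.
\end{enumerate}
It has the following further properties:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item concurrent events have different colors;
\item for every configuration $c$, the map $\chi$ is injective on $S(c)$. In particular, distinct members of $\cV^2(c)$ have distinct keys.
\end{enumerate}
\end{proposition}

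\begin{proof}
Let $E_m=\{e:|\dn e|\le m\}$. Suppose that $\chi$ has been defined on $E_m$ and satisfies (a) and (b) there.

We first prove (c) on $E_m$. Let $e\parallel e'$ and $b=\dn e\cap\dn e'$. By Lemma~\ref{lem:views}(4), $b$ is a view of both $p(e)$ and $p(e')$, and $e'\in\Com(b,\dn e)$. On the other hand $e'\notin\Com(b,\dn e')$. Hence $n(b,\dn e)\ne n(b,\dn e')$. By (b), the function $\eta_{\kappa(b)}$ takes different values at $\chi(e)$ and $\chi(e')$.

Next we prove (d) for $c\subseteq E_m$. Two distinct events of $S(c)$ are concurrent or comparable. In the first case (c) applies. If $f<f'$, then $f\in S(c)\cap p(f')\subseteq S(p(f'))$ by Lemma~\ref{lem:views}(3), and (a) applies.

Now let $|\dn e|=m+1$. Then $p(e)\subseteq E_m$, so the at most $M$ views of $p(e)$ have distinct keys. By Lemma~\ref{lem:hash}, more than $L$ colors satisfy (b). Condition (a) excludes at most $L$ of them. We take the least remaining color, which completes the induction.
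\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}\label{ssec:label}

For each configuration, number the events enabled at it by distinct elements of $[\Delta]$. Let $\nu(e)$ be the number of $e$ at $p(e)$. For $b\in\cV(p(e))$ put
\[
J(b,e)=\{n(b,d): d\supseteq b\text{ and }d\setminus b\subseteq\Com(b,\dn e)\}.
\]
The label of $e$ is
\[
\lambda(e)=\bigl(\chi(e),\ \kappa(p(e)),\ \nu(e),\ T(e)\bigr),
\quad\text{where}\quad
T(e)=\bigl\{(\kappa(b),\,n(b,\dn e),\,J(b,e)): b\in\cV(p(e))\bigr\}.
\]
The set $\Sigma$ of possible labels is finite. Let $I$ consist of the pairs $(\lambda(e),\lambda(e'))$ with $e\parallel e'$. This relation is symmetric, and it is irreflexive by Proposition~\ref{prop:color}(c). Condition (LES3) holds by definition. The next two claims give (LES1) and (LES2).

\begin{claim}\label{cl:succ}
If $g\lessdot g'$, then $\lambda(g)\ne\lambda(g')$ and $(\lambda(g),\lambda(g'))\notin I$.
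\end{claim}

\begin{proof}
Since $g\in S(p(g'))$, we have $\chi(g)\ne\chi(g')$. Also $\chi(g)\in\kappa(p(g'))$, and this membership can be read from the two labels. It therefore suffices to show that $\chi(e)\notin\kappa(p(e'))$ whenever $e\parallel e'$.

Let $f$ be maximal in $p(e')$. Either $f\parallel e$ or $f<e$. In the first case $\chi(f)\ne\chi(e)$ by Proposition~\ref{prop:color}(c). In the second case $f$ is maximal in $\dn e\cap\dn e'$, which is a view of $p(e)$. So $f\in S(p(e))$, and $\chi(f)\ne\chi(e)$ by Proposition~\ref{prop:color}(a).
\end{proof}

\begin{claim}\label{cl:conf}
If $g\mc g'$, then $\lambda(g)\ne\lambda(g')$ and $(\lambda(g),\lambda(g'))\notin I$.
\end{claim}

\begin{proof}
Let $g$ and $g'$ be enabled at $c$. Then $p(g)=c\cap\dn g$ and $p(g')=c\cap\dn g'$ are views of $c$, so their own views lie in $\cV^2(c)$. By Proposition~\ref{prop:color}(d),
\begin{equation}\label{eq:keys}
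\text{a view of $p(g)$ and a view of $p(g')$ with the same key are equal.}
\end{equation}
If $\lambda(g)=\lambda(g')$, then \eqref{eq:keys} gives $p(g)=p(g')$. Since $\nu(g)=\nu(g')$, we get $g=g'$, a contradiction.

Suppose now that $\lambda(g)=\lambda(e)$ and $\lambda(g')=\lambda(e')$ for some concurrent events $e,e'$. Put $a=\dn e\cap\dn e'$. By Lemma~\ref{lem:views}(4), $a$ is a view of $p(e)$ and of $p(e')$, and $n(a,\dn e')\in J(a,e)$. We have $T(g)=T(e)$ and $T(g')=T(e')$. So $p(g)$ and $p(g')$ have views $b$ and $b'$, both with key $\kappa(a)$, such that $n(b',\dn g')\in J(b,g)$. By \eqref{eq:keys}, $b=b'$.

Hence there is $d\supseteq b$ with $\Com(b,d)=\Com(b,\dn g')$ and $d\setminus b\subseteq\Com(b,\dn g)$. The inclusion shows that $g$ is concurrent with all of $d\setminus b$. Thus $g\in\Com(b,d)=\Com(b,\dn g')$, and so $g\parallel g'$. This is a contradiction.
\end{proof}

Together with Lemma~\ref{lem:labels}, this proves Theorem~\ref{thm:trace}.

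\subsection{Proof of Theorem~\ref{thm:cube} and Corollary~\ref{cor:trees}}

The implication (1)$\Rightarrow$(2) is due to Behrstock, Hagen, and Sisto \cite[Section~8]{BHS}: the universal cover of a compact Salvetti complex has a factor system, and convex subcomplexes inherit one.

\smallskip\noindent\emph{(2)$\Rightarrow$(3), for every base vertex.}
Let $v=v_0,v_1,\dots,v_m=u$ be a geodesic edge path, $m\ge1$, crossing the hyperplanes $H_1,\dots,H_m$. Let $F_i$ be the combinatorial hyperplane of $H_i$ that contains $v_{i-1}$. Put $Z_m=F_m$ and $Z_i=\gate_{F_i}(Z_{i+1})$ for $i<m$. The gate of $v_i$ in $F_i$ is $v_{i-1}$. By downward induction on $i$, the subcomplex $Z_i$ has three properties:
\begin{itemize}
\item it contains $v_{i-1}$;
\item it is crossed exactly by the hyperplanes that cross all of $H_i,\dots,H_m$;
\item it belongs to $\fF$ or has diameter less than $\xi$.
\end{itemize}
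Since $X$ is uniformly locally finite, the number of possible $Z_1$ for a given $v$ is bounded independently of $v$. Now take $v=c$, and let $u$ be a configuration containing $c$ or contained in $c$. The commutant of this pair consists of the events of $\Fut(c)$ that cross $Z_1$. Hence commutants are bounded.

\smallskip\noindent\emph{(3), for some base vertex, implies (1).}
Take the labeling of Subsection~\ref{ssec:label}, and direct the edges of $X$ away from the base vertex. Labels and directions define a cubical map from $X$ to the Salvetti complex of $(\Sigma,I)$. The events of two distinct edges at a vertex are concurrent, or are related by $\lessdot$, or are in minimal conflict. By (LES3) and Claims~\ref{cl:succ} and~\ref{cl:conf}, the two labels are distinct, and they are independent exactly when the edges span a square. Links are flag complexes, so the map embeds each link as a full subcomplex. It is therefore a local isometry, and it lifts to an embedding of $X$ as a convex subcomplex of the universal cover \cite[Section~2]{HW}. This proves Theorem~\ref{thm:cube}.

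\smallskip
By Proposition~\ref{prop:color}(c), the hyperplanes of $X$ split into $K$ families with no crossing inside a family. Each family is dual to a tree, and the distance between two vertices of $X$ is the sum of the distances between their images in these trees. This gives the first assertion of Corollary~\ref{cor:trees}. The second follows from Theorem~\ref{thm:cube} and the \v{S}varc--Milnor lemma. \qed

\section{1-Safe Petri Nets and Finite Holonomy}\label{sec:net}

\subsection{The Results}

An \emph{atlas} of $\cE$ consists of finitely many event structures $F_q$, $q\in Q$, called \emph{models}, together with a state $q(c)\in Q$ and an isomorphism
\[
\varphi_c\colon\Fut(c)\to F_{q(c)}
\]
for every configuration $c$. We assume that every state occurs. Thus $\cE$ is regular if and only if it has finite degree and has an atlas.

If $e$ is enabled at $c$, then $\Fut(c+e)\subseteq\Fut(c)$. The \emph{transition} $\tau(c,e)=\varphi_{c+e}\circ\varphi_c^{-1}$ is a bijection from part of $F_{q(c)}$ onto $F_{q(c+e)}$. The atlas is \emph{deterministic} if $q(c+e)$ and $\tau(c,e)$ depend only on $q(c)$ and $\varphi_c(e)$. A deterministic atlas is a finite-state presentation of $\cE$ in which an event may change its name as concurrent events occur. It gives no labeling of the events.

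For example, every strongly regular event structure has a deterministic atlas. The states are vertices of the finite complex, the models are the futures of chosen lifts, and the maps $\varphi_c$ are induced by deck transformations.

For $c\subseteq d$, the commutant $\Com(c,d)$ lies in both $\Fut(c)$ and $\Fut(d)$. The \emph{holonomy} $\hol(c,d)$ is the partial injection from $F_{q(c)}$ to $F_{q(d)}$ given by
\[
\hol(c,d)\colon\ \varphi_c(g)\longmapsto\varphi_d(g)\qquad(g\in\Com(c,d)).
\]
We regard the states $q(c)$ and $q(d)$ as part of $\hol(c,d)$. The atlas has \emph{finite holonomy} if only finitely many holonomies occur.

\begin{theorem}\label{thm:net}
An event structure is isomorphic to the unfolding of a finite 1-safe Petri net if and only if it has finite degree and a deterministic atlas with finite holonomy.
\end{theorem}

Say that pairs $c\subseteq d$ and $c'\subseteq d'$ are \emph{similar} if there are isomorphisms $\Fut(c)\to\Fut(c')$ and $\Fut(d)\to\Fut(d')$ that agree on $\Com(c,d)$ and map it onto $\Com(c',d')$. Call $\cE$ \emph{2-regular} if it has finite degree and finitely many similarity classes of pairs. Restricting to pairs with $c=d$ gives back Thiagarajan's definition of regularity.

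\begin{corollary}\label{cor:rigid}
The unfolding of a finite 1-safe net is 2-regular. Conversely, a 2-regular event structure whose futures have no nontrivial automorphisms is the unfolding of a finite 1-safe net.
\end{corollary}

A \emph{directed $n\times n$ grid} in the domain consists of configurations $c\cup x_i\cup y_j$, $0\le i,j\le n$. Here $c\cup x_i$ and $c\cup y_j$ run along two directed paths from $c$, and every event of $x_n$ is concurrent with every event of $y_n$.

\begin{corollary}\label{cor:grid}
Let $\cE$ have finite degree and a deterministic atlas. If for some $n$ its domain contains no directed $n\times n$ grid, then $\cE$ is trace-regular.
\end{corollary}

Directed grids are isometrically embedded, so they have bounded size in a hyperbolic domain. Corollary~\ref{cor:grid} thus gives the theorem of~\cite{CC1} on hyperbolic universal covers without using Agol's theorem.

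\subsection{Proof of Theorem~\ref{thm:net}}

By Theorem~\ref{thm:thi}, we have to compare the stated condition with trace-regularity.

Suppose first that $\lambda$ is a regular trace labeling over $\Sigma$. Take one model for each isomorphism class of labeled futures, and let $\varphi_c$ be the unique label-preserving isomorphism. By uniqueness, the atlas is deterministic. By Lemma~\ref{lem:labels}, the domain of $\hol(c,d)$ depends only on $q(c)$ and $\lambda(d\setminus c)$. For $g\in\Com(c,d)$, choose a linear extension of $\dn g\setminus c=\dn g\setminus d$ and read its labels. The resulting word can be read off from $\varphi_c(g)$ in $F_{q(c)}$, and it identifies $\varphi_d(g)$ in $F_{q(d)}$. Hence there are at most $|Q|^2\,2^{|\Sigma|}$ holonomies.

Conversely, suppose that $\cE$ has finite degree and a deterministic atlas with $N$ holonomies. The sets $\varphi_c(\Com(c,d))$ are domains of holonomies, and the sets $\varphi_c(\Com(b,c))$ are images of holonomies. So commutants are bounded by $N$, and the construction of Section~\ref{sec:trace} applies.

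That construction used two families of numberings, which we now choose in the models. In each $F_q$, number the minimal events. Also number the sets $x^\perp$, where $x$ is a configuration of $F_q$ and $x^\perp$ is the set of events concurrent with all of $x$. Pull these numberings back by the maps $\varphi_c$. Then:
\begin{itemize}
\item $\nu(e)$ is determined by $q(p(e))$ and $\varphi_{p(e)}(e)$;
\item $n(b,\dn e)$ and $J(b,e)$ are determined by $q(b)$ and the domain of $\hol(b,\dn e)$.
\end{itemize}
Let $\lambda$ be the resulting trace labeling. We prove that it is regular.

The \emph{diagram} of a finite family $\cU$ of configurations is the poset $(\cU,\subseteq)$, with each member $b$ marked by $q(b)$ and $\kappa(b)$, and each pair $a\subseteq b$ marked by $\hol(a,b)$. The \emph{profile} of $c$ is the isomorphism class of the diagram of $\cV^3(c)$. Since $|\cV^3(c)|\le M^3$, there are finitely many profiles.

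\begin{claim}\label{cl:locate}
If $\cV(a)\subseteq\cU$, then the diagram of $\cU$ and the position of $a$ in it determine which members of $\cU$ are views of $a$. Together with $\varphi_a(g)$, for $g\in\Fut(a)$, they determine the position of $a\cap\dn g$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:views}(1), $a\cap\dn g$ is the least $b\in\cU$ with $b\subseteq a$ such that $\varphi_a(g)$ lies in the image of $\hol(b,a)$. Letting $\varphi_a(g)$ range over $F_{q(a)}$ gives the views of $a$ other than $a$ itself.
\end{proof}

\begin{claim}\label{cl:update}
Let $e$ be enabled at $c$. The profile of $c$ and the event $\varphi_c(e)$ determine $\lambda(e)$ and the profile of $c+e$.
\end{claim}

\begin{proof}
Let $\cU=\cV^3(c)$. Its largest member is $c$. By Claim~\ref{cl:locate} we can locate in $\cU$ first $p(e)=c\cap\dn e$, then $\cV(p(e))$, and then $\cV^2(p(e))$. Put
\[
\cU^+=\cU\cup\{b+e: b\in\cU,\ p(e)\subseteq b\}.
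\]
This family contains $\dn e$ and $c+e$, and its inclusion order is known. We reconstruct its diagram.

\emph{States and holonomies.} Let $b\in\cU$ contain $p(e)$. Then $e\in\Com(b,c)$, so $\varphi_b(e)$ is the preimage of $\varphi_c(e)$ under $\hol(b,c)$. By determinism, this gives $q(b+e)$ and $\tau(b,e)$. The holonomy $\hol(b,b+e)$ is the restriction of $\tau(b,e)$ to the events concurrent with $\varphi_b(e)$. For $a\in\cU$ with $a\subseteq b$, we have the following identities of partial maps:
\begin{align*}
\hol(a,b+e)&=\hol(b,b+e)\circ\hol(a,b),\\
\hol(a+e,b+e)&=\tau(b,e)\circ\hol(a,b)\circ\tau(a,e)^{-1}\qquad\text{if }p(e)\subseteq a.
\end{align*}
The first holds because $\Com(a,b+e)=\Com(a,b)\cap\Com(b,b+e)$. The second holds because $\Com(a+e,b+e)=\Com(a,b)\cap\Fut(a+e)$. So all states and holonomies on $\cU^+$ are known.

\emph{The label.} We now know $\kappa(b)$, $n(b,\dn e)$, and $J(b,e)$ for every $b\in\cV(p(e))$, and we know $\nu(e)$. The set $\chi(S(p(e)))$ is the union of the keys of the members of $\cV^2(p(e))$. By Proposition~\ref{prop:color}, these data determine $\chi(e)$, and hence $\lambda(e)$.

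\emph{Keys.} Let $p(e)\subseteq b\in\cU$. The maximal events of $b+e$ are $e$ and those maximal events of $b$ that are not maximal in $p(e)$. Both $b$ and $p(e)$ are views of $b$, and $\chi$ is injective on $S(b)$. Therefore
\[
\kappa(b+e)=\{\chi(e)\}\cup\bigl(\kappa(b)\setminus\kappa(p(e))\bigr).
\]

The diagram of $\cU^+$ is now known. If $a\in\cV^3(c+e)$, then $a\cap c\in\cU$ by Lemma~\ref{lem:views}(3), and so $a\in\cU^+$. Starting from $c+e$, three rounds of Claim~\ref{cl:locate} locate $\cV^3(c+e)$ inside $\cU^+$. This gives the profile of $c+e$.
\end{proof}

Let $c$ and $c'$ have the same profile. Then $q(c)=q(c')$, so $\iota=\varphi_{c'}^{-1}\circ\varphi_c$ is an isomorphism from $\Fut(c)$ to $\Fut(c')$. Let $e$ be enabled at $c$. By Claim~\ref{cl:update}, $\lambda(\iota(e))=\lambda(e)$, and the configurations $c+e$ and $c'+\iota(e)$ have the same profile. By determinism, the isomorphism attached to this new pair is the restriction of $\iota$. Induction on $|\dn g\setminus c|$ now shows that $\lambda(\iota(g))=\lambda(g)$ for all $g\in\Fut(c)$.

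So the number of labeled futures is at most the number of profiles, and $\lambda$ is regular. \qed

\subsection{Proof of Corollaries~\ref{cor:rigid} and~\ref{cor:grid}}

In any atlas, two pairs with the same holonomy are similar. With Theorem~\ref{thm:net}, this gives the first assertion of Corollary~\ref{cor:rigid}.

For the second, choose pairwise non-isomorphic models for the futures. There are finitely many, by 2-regularity. Since futures have no nontrivial automorphisms, each $\varphi_c$ is unique. Uniqueness makes the atlas deterministic, and it forces similar pairs to have the same holonomy. So Theorem~\ref{thm:net} applies.

For Corollary~\ref{cor:grid}, note that there are finitely many holonomies $\hol(c,c+e)$, by determinism and finite degree. If $|d\setminus c|<n$, then $\hol(c,d)$ is an identity map or a composite of fewer than $n$ of them. If $|d\setminus c|\ge n$, then every $g\in\Com(c,d)$ satisfies $|\dn g\setminus c|<n$, since otherwise there would be a directed $n\times n$ grid. In this case both the domain and the image of $\hol(c,d)$ consist of events with fewer than $n$ predecessors in their model. Each model has finitely many such events. So the holonomy is finite. \qed

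\section{Undecidability and a Confusion-free Counterexample}

\subsection{The Results}

Our first application shows that no decidable condition can replace the one in Theorem~\ref{thm:net}.

\begin{theorem}\label{thm:undec}
There is no algorithm that takes a finite directed nonpositively curved square complex with a base vertex and decides whether the corresponding strongly regular event structure is trace-regular. The same holds for the existence of a regular nice labeling over a finite alphabet.
\end{theorem}

An event structure is \emph{confusion-free}~\cite{NPW} if the reflexive closure of $\mc$ is transitive and $e\mc e'$ implies $p(e)=p(e')$. This is the natural next class after the conflict-free one treated in~\cite{NT}. Its holonomy can already be infinite.

\begin{theorem}\label{thm:cf}
There is a regular confusion-free event structure that has no regular nice labeling. In particular, it is not the unfolding of a finite 1-safe net.
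\end{theorem}

\subsection{Proof of Theorem~\ref{thm:undec}}

A set of Wang tiles is \emph{4-way deterministic} if a tile is determined by the colors of any two adjacent sides. Lukkarila~\cite{Lu} proved that it is undecidable whether such a set tiles the plane. Kari and Papasoglu~\cite{KP} constructed a 4-way deterministic set that tiles the plane but has no doubly periodic tiling. Taking the product with their set, we see that the tiling problem remains undecidable for 4-way deterministic sets $T$ with no doubly periodic tiling.

Given such a set $T$, we use the construction of~\cite{CC1}. Start with one vertex, one loop for each horizontal color and each vertical color, and one square for each tile. Direct the edges rightwards and upwards. The link of the vertex is a simple bipartite graph, so the complex is nonpositively curved. Subdivide every edge into two edges and every square into four squares. Then attach a directed path, the \emph{tip}, at the midpoint of each loop, using different positive lengths for different loops. Let $\cE_T$ be the event structure of the principal filter at a lift of the original vertex.

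Suppose that $T$ does not tile the plane. By compactness, it tiles no $n\times n$ square for some $n$. A directed $(2n+1)\times(2n+1)$ grid in the domain would consist of quarters of tiles, and would contain a correctly tiled $n\times n$ square. So no such grid exists, and $\cE_T$ is trace-regular by Corollary~\ref{cor:grid}.

Suppose that $T$ tiles the plane. We show, as in~\cite{CC1}, that $\cE_T$ has no regular nice labeling. A tiling of the quadrant lifts to the domain. If there were such a labeling, then two vertices $(m,0)$ and $(m',0)$ of the quadrant, with $m<m'$, would have isomorphic labeled futures. The vertical rays from these vertices cross the same hyperplanes, so they spell the same word. The isomorphism therefore maps one ray onto the other.

At the midpoint of an edge, the first vertex of the tip is the only successor with a finite future, and the size of that future determines the color of the edge. So the two rays carry the same colors. In the strip between them, two horizontal lines also carry the same colors. The rectangle bounded by these four lines yields a doubly periodic tiling, a contradiction.

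Thus each of the two properties in the theorem holds for $\cE_T$ exactly when $T$ does not tile the plane. \qed

\subsection{Proof of Theorem~\ref{thm:cf}}

The example is based on Pascal's triangle modulo $2$. For binary words $u,v$ of lengths $m,n$, define an array by
\[
z(i,0)=u_i,\qquad z(0,j)=v_j,\qquad z(i,j)=z(i-1,j)+z(i,j-1)\pmod 2,
\]
where $1\le i\le m$ and $1\le j\le n$. For nonempty $u,v$ put $f(u,v)=z(m,n)$.

For every nonempty binary word $u$, take events $x_u$ and $\bar x_u$. The four events $x_{u0},x_{u1},\bar x_{u0},\bar x_{u1}$ are pairwise in conflict. Their only immediate predecessor is $x_u$, and they are minimal when $u$ is empty. Define events $y_v,\bar y_v$ in the same way, concurrent with all the $x$- and $\bar x$-events. Finally, whenever $f(u,v)=1$, add an event $w_{u,v}$ with immediate predecessors $\bar x_u$ and $\bar y_v$. All other conflicts are inherited. Minimal conflicts occur only within the groups of four siblings, so this event structure $\cE$ is confusion-free. Its degree is $8$.

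We check that $\cE$ is regular. Fix $u,v$ of lengths $m,n\ge0$. For binary words $u',v'$, define
\begin{align*}
\alpha(u')&=z(m+1,n)\cdots z(m+|u'|,n)&&\text{in the array of }(uu',v),\\
\beta(v')&=z(m,n+1)\cdots z(m,n+|v'|)&&\text{in the array of }(u,vv').
\end{align*}
The $i$th letter of $\alpha(u')$ is $u'_i$ plus a function of the earlier letters of $u'$. So $\alpha$ is an automorphism of the tree of binary words, and so is $\beta$. There are three kinds of configurations.
\begin{itemize}
\item Consider $\dn x_u\cup\dn y_v$, omitting a term if its word is empty. For nonempty $u',v'$ we have $f(uu',vv')=f(\alpha(u'),\beta(v'))$. So $\alpha$ and $\beta$ identify the future with $\cE$.
\item Consider $\dn\bar x_u\cup\dn y_v$. The value $f(u,vv')$ is the last letter of $\beta(v')$. So $\beta$ identifies the future with a fixed event structure, namely the $y$-part of $\cE$ with one event added above each $\bar y_s$ such that $s$ ends in $1$. The case of $\dn x_u\cup\dn\bar y_v$ is symmetric.
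\item If the configuration contains some $\bar x_u$ and some $\bar y_v$, its future has at most one event.
\end{itemize}
Hence $\cE$ is regular.

Now let $\lambda$ be a nice labeling. Suppose that the configurations $\dn\bar x_u$ and $\dn\bar x_{u'}$ have isomorphic labeled futures. Both futures contain all the $y$- and $\bar y$-events, and siblings have distinct labels. By induction on length, the isomorphism fixes each of these events. It therefore matches the $w$-events above them, and $f(u,v)=f(u',v)$ for all $v$.

Let $u^{(k)}$ be the word of length $2^k$ consisting of a $1$ followed by zeros. Counting lattice paths gives
\[
f(u^{(k)},0^n)\equiv\binom{(2^k-1)+(n-1)}{n-1}\pmod 2 .
\]
By Kummer's theorem, this number is odd exactly when $2^k$ divides $n-1$. So the configurations $\dn\bar x_{u^{(k)}}$ have pairwise non-isomorphic labeled futures, and $\lambda$ is not regular. \qed

\begin{remark}
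This event structure has a trace labeling with nine letters: one for each of the eight sibling positions, and one for all the $w$-events. Thus regularity together with the condition of Theorem~\ref{thm:trace} does not suffice for a finite net. The transport of commutants must be controlled, and not only their number.
\end{remark}

\section{Conclusion}

In a tree, nothing is concurrent with a nonempty computation, so all its nontrivial commutants are empty. This is why finite degree and regularity are the right conditions for trees, and why they fail for event structures. With concurrency, one must bound the commutants to obtain an alphabet, and bound their transport to obtain a net.

Our labeling depends on the base vertex and is not invariant under automorphisms. Theorem~\ref{thm:cube} is therefore a statement about spaces, and it does not imply that compact quotients are virtually special. For instance, it applies to every product of two locally finite regular trees, whatever lattice acts on it.

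Two questions remain. For which event structures with symmetric futures does 2-regularity yield a deterministic atlas with finite holonomy? And how small can the trace alphabet be, as a function of the degree and of the bound on commutants? We have made no attempt to optimize its size.

\end{document}
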